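\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Bochner-Riesz means for confining potentials]{Bochner-Riesz means for Schr\"odinger operators with confining potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bochner-Riesz means for $-\Delta+V+W$ on $L^p(\R^n)$, $n\ge2$, where $V$ is a positive homogeneous polynomial and $W$ is bounded. With $\kappa=|1/2-1/p|$, these means are uniformly bounded whenever their order exceeds
\[
\max\Big\{\frac{n-1}{2}\kappa,\ \frac{2n}{3}\kappa-\frac16,\ n\kappa-\frac12\Big\}.
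\]
Our main result is that this number is the exact critical index, for all $p$ and in all dimensions, in two situations. The first is the Hermite operator perturbed by a generic continuous potential vanishing at infinity. The second is an anharmonic oscillator with a suitable hyperbolic periodic orbit, for instance $V=\sum x_i^4+\sum_{i<j}x_i^2x_j^2$. For these operators and $p\neq2$, the Euclidean index is correct precisely in Karadzhov's range $\kappa\ge1/n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the norm summability of expansions in the eigenfunctions of a Schr\"odinger operator whose potential grows at infinity. Hermite and Laguerre expansions are the classical examples. In one variable their summability is understood for every $p$, and our aim is an equally complete answer in several variables.

We first fix the notation. Let $n\ge2$. Let $V$ be a homogeneous polynomial of degree $2m\ge2$ on $\R^n$, positive away from the origin, and let $W$ be real and bounded. The operator $L=-\Delta+V+W$ has discrete spectrum. Its Bochner-Riesz means and its critical index are
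\[
S_R^\delta(L)=(1-L/R)_+^\delta,\qquad
\delta(L,p)=\inf\Big\{\delta\ge0:\ \sup_{R\ge1}\|S_R^\delta(L)\|_{p\to p}<\infty\Big\}.
\]
We write $H=-\Delta+|x|^2$ for the Hermite operator and $\kappa=|1/2-1/p|$.

In one dimension, Askey and Wainger \cite{AW} proved that Hermite series converge in $L^p$ exactly when $4/3<p<4$, and Thangavelu \cite{Th89} found the index $1/6$ at $p=1$. Laguerre expansions were studied by Markett \cite{Ma} and by Muckenhoupt and Webb \cite{MW}. Recently Sharma, Sikora and Thangavelu \cite{SST} described the critical index of Laguerre expansions in $L^p(\R^+,x^{2\beta+1}dx)$ by the formula
\begin{equation}\label{SST}
\max\Big\{0,\ \frac23\kappa-\frac16,\ 2(\beta+1)\kappa-\frac12\Big\}.
\end{equation}
The last term is the Euclidean index in dimension $2\beta+2$. The middle one comes from the peak of the eigenfunctions at the turning point.

In higher dimensions, $\delta(H,1)=(n-1)/2$ is due to Thangavelu \cite{ThBook}. Karadzhov \cite{Ka} proved that $\delta(H,p)=n\kappa-1/2$ for $\kappa\ge1/n$. Chen, Ouhabaz, Sikora and Yan \cite{COSY} obtained the same range for a class of potentials comparable to $|x|^2$. In the plane this range contains only $p=1,\infty$. It is always shorter than the range $\kappa\ge1/(n+1)$ in which Sogge \cite{So87} established the Euclidean index on compact manifolds. Lee and Ryu \cite{LR} proved local estimates for $H$ in a much wider range, and they also showed that $\delta(H,p)\ge\frac{n+1}{3}\kappa-\frac16$. Even for the Laplacian the index is known for all $p$ only when $n=2$ \cite{CS}, while a proof for $n=3$ has recently been announced \cite{OAI}.

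The counterpart of \eqref{SST} turns out to be $\sigma(p)=\max\{\sigma_1,\sigma_2,\sigma_3\}$, where
\begin{equation}\label{sigma}
\sigma_1=\frac{n-1}{2}\kappa,\qquad \sigma_2=\frac{2n}{3}\kappa-\frac16,\qquad \sigma_3=n\kappa-\frac12 .
\end{equation}
The maximum passes from $\sigma_1$ to $\sigma_2$ at $\kappa=1/(n+3)$, and from $\sigma_2$ to $\sigma_3$ at $\kappa=1/n$. We prove that $\delta(L,p)\le\sigma(p)$ for every $L$ as above. We also prove that
\[
\delta(L,p)=\sigma(p)\qquad\text{for all }1\le p\le\infty
\]
in two situations. One is $L=H+W$, with $W$ in a residual subset of the space $C_0(\R^n)$ of real continuous functions vanishing at infinity. The other is $L=-\Delta+V$, when the classical motion has a hyperbolic periodic orbit of the kind described in Section \ref{sec:nec}. This includes $V=x_1^4+x_2^4+cx_1^2x_2^2$ for every $c>-2$ other than the separable values $c=0,2,6$, and similar potentials in every dimension. The results are collected in Theorem \ref{main}.

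The number $\sigma(p)$ is the exponent in the $L^2\to L^p$ eigenfunction bounds of Koch and Tataru \cite{KT}, and our sufficient condition rests on those bounds. We pass through the resolvent, whose close relation to Bochner-Riesz means is studied in \cite{HS}. The main point is the necessary condition. It says that nothing is gained by starting from $L^p$ instead of $L^2$. We take the concentrated eigenfunctions of \cite{KT}, one of which also underlies the lower bound in \cite{LR}. We then show that a nearly harmless spectral multiplier turns them into functions spread over most of the classically allowed region.

For $H+W$ this is done by a cascade of resonant scatterings inside one eigenspace of $H$. It is reminiscent of the energy cascades for time-dependent potentials in \cite{Bo,De}. For anharmonic oscillators we follow a wave packet for a logarithmic time. We use WKB expansions along unstable directions as in \cite{AN}, combined with metaplectic operators in the spirit of \cite{SVT}.

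\section{Preliminaries}

A norm without subscript is the $L^2$ norm or the operator norm on $L^2$. We put $D_j=-i\partial_j$ and $H_j=D_j^2+x_j^2$. We fix an even smooth function $\beta$, equal to $1$ on $[-1,1]$ and supported in $[-5/4,5/4]$.

Let $h_k$ be the normalised Hermite functions and $s_k=\sqrt{2k+1}$. Fix $0<c<1$. The following estimates are classical, see \cite[\S8.22]{Sz} and \cite{ThBook}:
\begin{equation}\label{herm}
|h_k(x)|\le C|s_k^2-x^2|^{-1/4},\qquad
\|h_k\|_{L^2(|x|>r)}\lesssim e^{-c'r^2}\quad\text{if } r\ge(1+c)s_k .
\end{equation}
For $|x|\le(1-c)s_k$ one also has
\[
h_k(x)=\sqrt{2/\pi}\,(s_k^2-x^2)^{-1/4}\big(\cos\Theta_k(x)+O(1/k)\big),
\]
where $\Theta_{k+1}-\Theta_k=\arccos(x/s_k)+O(1/k)$. Hence, for large $k$:
\begin{itemize}
\item[(A)] On the set $cs_k\le|x|\le(1-c)s_k$ we have $|h_k|\le C_cs_k^{-1/2}$. The integral of $h_k^2$ over its complement is $O(c^{1/2})$.
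\item[(B)] If $|x|\le(1-c)s_k$, then at least one of $|h_k(x)|$, $|h_{k+1}(x)|$ is $\gtrsim s_k^{-1/2}$. If also $|x|\ge cs_k$, the same holds for the pair $|h_k(x)|$, $|h_{k+2}(x)|$.
\end{itemize}

\begin{lemma}\label{phase}
As $\rho\to\infty$, the operators
\[
\one_{|x_j|>2\rho}\one_{[0,\rho^2]}(H_j),\qquad \one_{|D_j|>2\rho}\one_{[0,\rho^2]}(H_j),\qquad
\one_{(4\rho^2,\infty)}(H_j)\,\beta(x_j/\rho)\beta(D_j/\rho)
\]
have norm $O(\rho^{-N})$ for every $N$.
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{herm} and $\widehat{h_k}=(-i)^kh_k$. The third follows from the semiclassical functional calculus \cite[Chapter 8]{DS} with parameter $\rho^{-2}$. Indeed, the support of $\beta(x)\beta(\xi)$ is a compact subset of $\{x^2+\xi^2<4\}$.
\end{proof}

The functions $\Phi_\mu=h_{\mu_1}\otimes\dots\otimes h_{\mu_n}$ with $|\mu|=N$ span the eigenspace of $H$ with eigenvalue $\lambda=2N+n$. We denote the corresponding projection by $\Pi_\lambda$.

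\begin{lemma}\label{slab}
If $0<\varrho\le s/2$, then
\begin{equation}\label{slab1}
\|\one_{|x_j|\le\varrho}\,\Pi_\lambda\one_{[s^2,\infty)}(H_j)\|\le C(\varrho/s)^{1/2}.
\end{equation}
If $W_0$ is bounded and compactly supported, then
\begin{equation}\label{slab2}
\|W_0u\|\lesssim\lambda^{-1/4}\big(\|u\|+\|(H-\lambda)u\|\big).
\end{equation}
\end{lemma}

\begin{proof}
A function in the range of $\Pi_\lambda\one_{[s^2,\infty)}(H_j)$ has the form $\sum_{s_k\ge s}h_k(x_j)u_k$. The $u_k$ depend on the remaining variables and lie in distinct eigenspaces of $H-H_j$, so they are orthogonal. Thus \eqref{slab1} follows from \eqref{herm}.

Each $\mu$ has an entry $\mu_j\ge|\mu|/n$, so \eqref{slab1} gives $\|W_0\Pi_{\lambda'}\|\lesssim(\lambda')^{-1/4}$. Summing over $\lambda'$ by the Cauchy--Schwarz inequality gives \eqref{slab2}.
\end{proof}

The eigenfunctions of $L$ belong to $L^1\cap L^\infty$, and only finitely many eigenvalues lie below $1$. So the uniform boundedness of $S_R^\delta(L)$ on $L^p$ is equivalent to the existence of $C_*$ with
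\begin{equation}\label{BR}
\|(t-L)_+^\delta\|_{p\to p}\le C_*(1+t_+)^\delta\qquad\text{for all }t\in\R .
\end{equation}
This property passes from $p$ to $p'$ by duality, and to larger $\delta$ by averaging in $t$.

\begin{lemma}\label{subord}
Assume \eqref{BR}. For every Schwartz function $G$, every $\lambda\ge1$ and $0<\tau\le\lambda$,
\[
\|G((L-\lambda)/\tau)\|_{p\to p}\le C_*\,\mathcal N(G)\,(\lambda/\tau)^\delta ,
\]
where $\mathcal N$ is a Schwartz seminorm depending only on $\delta$.
\end{lemma}

\begin{proof}
Write $G(s)=\Gamma(\delta+1)^{-1}\int G^{(\delta+1)}(r)(r-s)_+^\delta\,dr$. The Weyl derivative $G^{(\delta+1)}$ is integrable and decays rapidly at $+\infty$. For $s=(L-\lambda)/\tau$, the operator $(r-s)_+^\delta$ has norm at most $C_*(3\lambda/\tau)^\delta(1+r_+)^\delta$.
\end{proof}

Put $\hbar=R^{-\frac12-\frac1{2m}}$. A dilation conjugates $L/R$ to
\begin{equation}\label{P}
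P=-\hbar^2\Delta+V+\hbar W_\hbar,\qquad \|W_\hbar\|_\infty\le\|W\|_\infty,
\end{equation}
and this conjugation preserves operator norms on $L^p$.

Finally, we recall the estimates of Koch and Tataru in local form.

\begin{lemma}[\cite{KT}, {\cite[\S7]{KTZ}}]\label{KT}
Let $p\ge2$, $\kappa<1/n$ and $c,\epsilon>0$. Let $U$ range over a bounded set of real functions in $C^\infty(\overline{B(0,1)})$ with $|U(0)|+|\nabla U(0)|\ge c$. Then there are $r,C>0$ such that, for $0<\hbar\le1$,
\[
\|u\|_{L^p(B(0,r))}\le C\hbar^{-\sigma(p)-\epsilon}\Big(\|u\|_{L^2(B(0,1))}+\hbar^{-1}\|(-\hbar^2\Delta+U)u\|_{L^2(B(0,1))}\Big).
\]
\end{lemma}

Where $U>0$ this is an elliptic estimate, and where $U<0$ it follows from Sogge's estimate \cite{So88}. The cited papers treat the zero set of $U$, with constants that depend only on $c$ and on bounds for finitely many derivatives. The local form follows by applying their estimates to a cutoff of $u$. The high frequencies are controlled by ellipticity and Sobolev's inequality.

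\section{Necessary conditions for Bochner-Riesz summability}\label{sec:nec}

The Euclidean term is necessary for every $L$, by the transplantation argument of \cite{KST}. Indeed, $L/R$ is also conjugate to $-\Delta+R^{-1}(V+W)(x/\sqrt R)$, which tends to $-\Delta$ in the strong resolvent sense. So \eqref{BR} with $\delta>0$ implies that $(1+\Delta)_+^\delta$ is bounded on $L^p$. Herz's necessary condition \cite{He} then gives
\begin{equation}\label{euclid}
\delta(L,p)\ge\sigma_3 .
\end{equation}
The other two terms are the subject of the next two theorems.

\begin{theorem}\label{generic}
There is a residual set of $W\in C_0(\R^n)$ such that $\delta(H+W,p)\ge\sigma(p)$ for all $1\le p\le\infty$.
\end{theorem}

For the second theorem consider the flow $\dot x=2\xi$, $\dot\xi=-\nabla V(x)$ of the Hamiltonian $\mathsf p=|\xi|^2+V(x)$. A \emph{brake orbit} is a periodic solution $\gamma(t)=(x(t),\xi(t))$ with $\xi(0)=0$ and $V(x(0))=1$. Let $t_0$ be its period. The linearised flow at time $t_0$ has two trivial eigenvalues equal to $1$. We call $\gamma$ \emph{evenly hyperbolic} if the other $2n-2$ eigenvalues all have modulus $e^{\pm\nu t_0}$ for a single $\nu>0$. For $n=2$ this is ordinary hyperbolicity.

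\begin{theorem}\label{brake}
If $V$ has an evenly hyperbolic brake orbit, then $\delta(-\Delta+V,p)\ge\sigma(p)$ for all $1\le p\le\infty$.
\end{theorem}

\subsection{Perturbations of the Hermite operator}

Theorem \ref{generic} is deduced from the following construction.

\begin{proposition}\label{cascade}
Let $2<p<\infty$, $k\in\{1,2\}$ and $0<\theta<1/20$. Let $W_0\in C_0(\R^n)$ have compact support. There are $G\in C_c^\infty(\R)$, an unbounded set of eigenvalues $\lambda$ of $H$, and potentials $W_\lambda\in C_0(\R^n)$ with $\|W_\lambda\|_\infty\lesssim\lambda^{-\theta}$, such that
\[
\big\|G\big(\lambda^{3\theta/2}(H+W_0+W_\lambda-\lambda)\big)\big\|_{p\to p}\gtrsim\lambda^{\sigma_k-2n\theta}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $2<p<\infty$ and $0<\delta<\max\{\sigma_1,\sigma_2\}$. Let $\mathcal E(p,\delta,C_*)$ be the set of $W\in C_0(\R^n)$ for which $H+W$ satisfies \eqref{BR}. It is closed, since $(t-H-W)_+^\delta$ depends continuously on $W$ as an operator on $L^2$.

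Suppose it has nonempty interior. Then it contains a ball centred at some compactly supported $W_0$, hence it contains $W_0+W_\lambda$ for large $\lambda$. Lemma \ref{subord} and Proposition \ref{cascade} give $\sigma_k-2n\theta\le(1+3\theta/2)\delta$ for $k=1,2$. This is false for small $\theta$.

So the union of these sets over rational $p,\delta,C_*$ is meagre. Let $W$ lie outside it. Suppose that \eqref{BR} holds for some $2<p\le\infty$ and $\delta<\max\{\sigma_1,\sigma_2\}$. We can increase $\delta$ slightly and, by interpolation with $L^2$, decrease $p$ slightly, so that both become rational. This is a contradiction. Duality and \eqref{euclid} finish the proof.
\end{proof}

We now set up the proof of the proposition. Write $\lambda=2N+n$, $\ell=\sqrt\lambda$, $M=\lambda^\theta$ and $\Pi=\Pi_\lambda$. All functions below depend on $\lambda$ and have $L^2$ norm at most a power of $\lambda$. \emph{Negligible} means $O(\lambda^{-A})$ for every $A$. Constants may depend on $\theta$ but not on $\lambda$.

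We start from a scale $\rho_0\sim\lambda^a$, where $a=\theta$ if $k=1$ and $a=1/6$ if $k=2$. Put
\[
K=(n-1)\big(\lfloor(\tfrac12-a)/\theta\rfloor-1\big).
\]
Define scales $\rho_{i,l}$ for $0\le i\le K$ and $2\le l\le n$ as follows. Set $\rho_{0,l}=\rho_0$. To pass from $i-1$ to $i$, multiply the scale with index $l=j(i)$ by $M$ and keep the others. Here $j(i)$ runs cyclically through $2,\dots,n$. Thus
\begin{equation}\label{final}
\lambda^{1/2-2\theta}\lesssim\rho_{K,l}\lesssim\lambda^{1/2-\theta}.
\end{equation}
Let $\V_i=\ell\prod_{l}\rho_{i,l}$ and
\[
B_i(c)=\big\{c\ell\le|x_1|\le(1-c)\ell,\quad c\rho_{i,l}\le|x_l|\le\rho_{i,l}/c\ \text{ for } l\ge2\big\}.
\]

We say that $u$ is \emph{confined at stage $i$} if, for some $C$, the functions $\one_{(C\rho_{i,l}^2,\infty)}(H_l)u$ are negligible for all $l\ge2$. This property is preserved by $\Pi$. By Lemma \ref{phase} it holds if and only if, for some $C$ and all $l\geq 2$, $u$ is negligible in $L^2(|x_l|>C\rho_{i,l})$ and $\widehat u$ is negligible in $L^2(|\xi_l|>C\rho_{i,l})$.

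We say that $u$ is \emph{spread at stage $i$} if $\|u\|\lesssim1$ and $\int_{B_i(c)}|u|\gtrsim\V_i^{1/2}$ for some $c>0$. We shall use the following criterion:
\begin{equation}\label{crit}
\begin{gathered}
\text{if }\|u\|\lesssim1\text{ and }|\langle u,\Phi_\mu\rangle|\gtrsim1,\text{ where }|\mu|=N\text{ and }\mu_l\sim\rho_{i,l}^2\text{ for }l\ge2,\\
\text{then $u$ is spread at stage $i$.}
\end{gathered}
\end{equation}
Indeed, $s_{\mu_1}/\ell\to1$ by \eqref{final}. So by (A) we can split $\Phi_\mu$ into a part of arbitrarily small fixed norm, and a part which is supported in some $B_i(c)$ and is $O(\V_i^{-1/2})$.

The next lemma is one step of the cascade. Its essential feature is that the norm bound in (a) matches the size of the effect in (c).

\begin{lemma}\label{step}
Let $1\le i\le K$. Let $u=\Pi u$ be real, confined and spread at stage $i-1$. There is $W_i\in C_0(\R^n)$ with $\|W_i\|_\infty\lesssim1$ such that $\A_i=M^{1/2}\Pi W_i\Pi$ has the following properties.
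\begin{itemize}
\item[(a)] $\|\A_i\|\lesssim1$.
\item[(b)] If $f$ is confined at stage $s$, then $\A_if$ is confined at stage $\max\{s,i\}$. If $s\le i-2$, then $\A_if$ is negligible.
\item[(c)] $\A_iu$ is spread at stage $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $j=j(i)$, $\rho_l=\rho_{i-1,l}$ and $\rho_l'=\rho_{i,l}$. Let $B=B_{i-1}(c)$ be a box on which $u$ is spread. Put $k_l=\lceil(\rho_l'/c)^2\rceil$, and consider the $4^{n-1}$ indices $\mu$ with $|\mu|=N$ and $k_l\le\mu_l\le k_l+3$ for $l\ge2$.

At each $x\in B$, one of these indices satisfies $|\Phi_\mu(x)|\gtrsim\V_i^{-1/2}$. To see this, use (B) to choose $\mu_3,\dots,\mu_n$ so that the corresponding factors are large. By (B) again, there are two values of $\mu_2$, differing by $1$ or $2$, for which $|h_{\mu_2}(x_2)|$ is large. They give two values of $\mu_1$ differing by $1$ or $2$, and $|h_{\mu_1}(x_1)|$ is large for one of them.

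Hence for a single $\Phi=\Phi_\mu$ we have
\[
\int_B|u\Phi|\gtrsim(\V_{i-1}/\V_i)^{1/2}=M^{-1/2}.
\]
Choose a real continuous $\omega$, supported in $B$, with $|\omega|\le1$ and $\int\omega u\Phi\gtrsim M^{-1/2}$. With a large constant $C_1$, define
\[
\mathcal P=\prod_{l\ge2}\beta\Big(\frac{D_l}{C_1\rho_l'}\Big),\qquad
\mathcal P'=\beta\Big(\frac{10D_j}{\rho_j'}\Big),\qquad W_i=(1-\mathcal P')\mathcal P\omega .
\]
Then $W_i\in C_0(\R^n)$ and $\|W_i\|_\infty\lesssim1$. Its Fourier transform is supported where $|\xi_j|\ge\rho_j'/10$ and $|\xi_l|\le2C_1\rho_l'$ for all $l\ge2$. The convolution kernels decay rapidly on scales $O(\lambda^{-\theta})$. Therefore $W_i$ is uniformly negligible outside the set
\begin{equation}\label{suppW}
c\rho_l/2\le|x_l|\le2\rho_l/c,\qquad l\ge2 .
\end{equation}

(a) Split $\Pi=\Pi_-+\Pi_+$, where $\Pi_-=\Pi\,\one_{[0,(\rho_j'/50)^2]}(H_j)$. By Lemma \ref{phase}, the range of $\Pi_-$ has frequencies $|\xi_j|\le\rho_j'/25$, up to an error of negligible operator norm. Since $2/25<1/10$, the operator $\Pi_-W_i\Pi_-$ is negligible. By \eqref{suppW} and \eqref{slab1}, $\|W_i\Pi_+\|\lesssim(\rho_j/\rho_j')^{1/2}=M^{-1/2}$. This estimate and its adjoint prove (a).

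(b) The first assertion follows from the Fourier support of $W_i$. If $s\le i-2$ and $l=j(i-1)$, then $\rho_{s,l}\le\rho_l/M$. So $\Pi f$ is negligible on the set \eqref{suppW}.

(c) Both $u$ and $\Phi$ are confined at stage $i$. For large $C_1$, it follows that $\mathcal P(u\Phi)-u\Phi$ is negligible in $L^1$. Next, the function $u\,\mathcal P'\mathcal P\omega$ is negligible for $|x_j|>\rho_j'/4$, and its Fourier transform is negligible for $|\xi_j|>\rho_j'/4$. Since $2\mu_j+1>(\rho_j')^2/4$, Lemma \ref{phase} shows that its inner product with $\Phi$ is negligible. Therefore, up to a negligible error,
\[
\langle\A_iu,\Phi\rangle=M^{1/2}\int\omega u\Phi\gtrsim1 .
\]
Now apply (a) and \eqref{crit}.
\end{proof}

The next lemma supplies the functions from which the cascade starts.

\begin{lemma}\label{initial}
For an unbounded set of eigenvalues $\lambda$, there is a real Schwartz function $g$ with the following properties. We have $\|\Pi_{\lambda'}g\|\le\|\Pi g\|=1$ for all $\lambda'$. The function $\Pi g$ is confined and spread at stage $0$. Finally,
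\[
\|g\|_{p'}\lesssim\V_0^{\kappa}\quad\text{if }k=1,\qquad\qquad
\|g\|_{p'}\lesssim\lambda^{(1-n\kappa)/6}\quad\text{if }k=2 .
\]
\end{lemma}

\begin{proof}
For $k=1$ take $g=\Phi_\mu$ with $|\mu|=N$ and $\mu_l=\lceil\rho_0^2\rceil$ for $l\ge2$. The claims follow from \eqref{crit}, \eqref{herm} and H\"older's inequality.

For $k=2$, fix a real function $\chi\ne0$ with $\widehat\chi\in C_c^\infty(\R^n)$. Let $r$ be large and $\rho_0=r^{1/3}$. Let $g(x)=g_*(x-re_1)$, where $g_*$ is a multiple of $\chi(\rho_0\,\cdot)$. Then
\[
\|(H-r^2)g\|\lesssim(\rho_0^2+r/\rho_0)\|g\|\lesssim\rho_0^2\|g\| .
\]
So half of the mass of $g$ lies in $O(\rho_0^2)$ eigenspaces. Choose $\lambda$ to maximise $\|\Pi_\lambda g\|$ and normalise this maximum to be $1$. Then $\|g\|\lesssim\rho_0$, and the last display gives $|\lambda-r^2|\lesssim\rho_0^3$. Thus $\ell=r+O(1)$ and $\|g\|_{p'}\lesssim\rho_0^{1-n\kappa}$. Clearly $g$, and hence $\Pi g$, is confined at stage $0$.

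It remains to show that $\Pi g$ is spread. We have
\[
|\Pi g(x)|\le\frac1\pi\int_0^\pi|e^{-itH}g(x)|\,dt=\frac1\pi\int_0^\pi|e^{-itH}g_*(y_t)|\,dt,\qquad y_t=x-r\cos(2t)e_1 .
\]
Let $|x_1|\le(1-c)\ell$, and let $c'>0$ be small in terms of $c$. If $|\sin2t|\le c'$, then $|y_t|\gtrsim\rho_0^3$. The bounds $\|H^Ag_*\|\lesssim\rho_0^{2A+1}$ are preserved by $e^{-itH}$. By Sobolev's inequality they give $|y|^A|e^{-itH}g_*(y)|\lesssim\rho_0^{A+n+1}$, so these times contribute negligibly. If $|\sin 2t|>c'$, Mehler's formula gives
\begin{align*}
|e^{-itH}g_*(y)|&=|2\pi\sin2t|^{-n/2}\Big|\int e^{\frac i2|z|^2\cot2t-iy\cdot z/\sin2t}g_*(z)\,dz\Big|\\
&\lesssim\rho_0^{1-n/2}(1+|y|/\rho_0)^{-2}.
\end{align*}
Integration in $t$ gains a factor $\rho_0/r=\rho_0^{-2}$. Hence
\begin{equation}\label{flat0}
|\Pi g(x)|\le C_c\,\rho_0^{-1-n/2}\sim\V_0^{-1/2}\qquad\text{for }|x_1|\le(1-c)\ell .
\end{equation}

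Write $\Pi g=\sum_q h_q(x_1)g_q(x_2,\dots,x_n)$. The $g_q$ are orthogonal, and they are negligible unless $N-q\lesssim\rho_0^2$. By (A), for a small fixed $c$, at least $3/4$ of the mass of $\Pi g$ lies in $c\ell\le|x_1|\le(1-c)\ell$. By confinement and \eqref{flat0}, at least $1/2$ of the mass lies in the part of this set belonging to $B_0(c_0)$, if $c_0$ is small. Using \eqref{flat0} once more, we get $\int_{B_0(c_0)}|\Pi g|\gtrsim\V_0^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cascade}]
\emph{Step 1: the cascade.} Let $u_0=\Pi g$. Apply Lemma \ref{step} $K$ times to obtain $W_i$ and $u_i=\A_iu_{i-1}$. Put $W=\sum_{i=1}^KW_i$ and $\A=\sum_{i=1}^K\A_i$. Since $u_K$ is spread, the function $f=\operatorname{sign}(u_K)\one_{B_K(c)}$ satisfies $\langle u_K,f\rangle\gtrsim\V_K^{1/2}$ for a suitable $c$.

Expand $\A^Ku_0$ into $K^K$ words. By (b), each letter either raises the stage by at most one or produces a negligible function. So every word other than $\A_K\cdots\A_1u_0$ is confined at stage $K-1$, and is therefore negligible on $B_K(c)$. Thus
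\begin{equation}\label{word}
\langle\A^Kf,g\rangle=\langle f,\A^Ku_0\rangle\gtrsim\V_K^{1/2},\qquad \|f\|\lesssim\V_K^{1/2},\qquad\|f\|_p\lesssim\V_K^{1/p}.
\end{equation}

\emph{Step 2: the polynomial $\A^K$ is nearly a spectral multiplier.} By (a), we can fix $G\in C_c^\infty(\R)$ with $G(s)=s^K$ on the spectrum of $\A$ for all $\lambda$. Put
\[
W_\lambda=M^{-1}W,\qquad L=H+W_0+W_\lambda,\qquad X=M^{3/2}(L-\lambda).
\]
Let $Q$ be the spectral projection of $L$ onto $|L-\lambda|\le M^{-3/4}$. Then $G(X)=G(X)Q$ for large $\lambda$.

Since $\|(H-\lambda)Q\|\lesssim1$, estimate \eqref{slab2} gives $\|W_0Q\|+\|W_0\Pi\|\lesssim\lambda^{-1/4}\le M^{-2}$. Consequently
\begin{equation}\label{Q}
\begin{gathered}
\|(1-\Pi)Q\|\le\|(H-\lambda)Q\|\lesssim M^{-3/4},\\
\|(1-Q)\Pi\|\le M^{3/4}\|(L-\lambda)\Pi\|\lesssim M^{-1/4}.
\end{gathered}
\end{equation}
Moreover $\Pi X-\A\Pi=M^{3/2}\Pi W_0+M^{1/2}\Pi W(1-\Pi)$, so that $\|(\Pi X-\A\Pi)Q\|\lesssim M^{-1/4}$. By Duhamel's formula,
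\[
\|\Pi e^{itX}Q-e^{it\A}\Pi Q\|\lesssim|t|M^{-1/4}.
\]
Integrating against $\widehat G$ and using \eqref{Q}, we obtain $\|G(X)-\A^K\|\lesssim M^{-1/4}$.

\emph{Step 3: conclusion.} Let $e=G(X)f-\A^Kf$. Then $(H-\lambda)e=(H-\lambda)QG(X)f$, and so
\[
\|e\|+\|(H-\lambda)e\|\lesssim M^{-1/4}\|f\|.
\]
Since $\|\Pi_{\lambda'}g\|\le1$ for all $\lambda'$, the Cauchy--Schwarz inequality gives
\[
|\langle e,g\rangle|\le\sum_{\lambda'}\|\Pi_{\lambda'}e\|\lesssim\|e\|+\|(H-\lambda)e\|\lesssim M^{-1/4}\V_K^{1/2}.
\]
Together with \eqref{word}, this yields $\|G(X)\|_{p\to p}\gtrsim\V_K^{\kappa}/\|g\|_{p'}$. By \eqref{final} and Lemma \ref{initial}, the right-hand side is $\gtrsim\lambda^{(n-1)\kappa/2-2n\theta}$ if $k=1$. If $k=2$, it is $\gtrsim\lambda^{n\kappa/2+(n\kappa-1)/6-2n\theta}=\lambda^{\sigma_2-2n\theta}$.
\end{proof}

\subsection{Anharmonic oscillators}

In this subsection $P=-\hbar^2\Delta+V$, and $\gamma$ is an evenly hyperbolic brake orbit. Fix a small $\epsilon>0$ and a radial $a\in C_c^\infty(B(0,1))$ with $\|a\|=1$. For $\hbar^{1/2-\epsilon}\le w\le\hbar^{1/3}$, put
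\[
g(x)=(w/\hbar)^{n/2}\,\widehat a\big(w(x-x(0))/\hbar\big),
\]
with the unitary normalisation of the Fourier transform on $\R^n$. For functions of time we write $\widehat\psi(s)=\int\psi(t)e^{-its}\,dt$.

\begin{lemma}\label{WKB}
There are a fixed $\psi\in C_c^\infty(\R)$ with $\int\psi=1$ and a time $T=O(\log(1/\hbar))$ such that the following hold for every real $E$, with $X=(P-E)/\hbar$.
\begin{itemize}
\item[(i)] We have $\|e^{-iTX}\widehat\psi(X)g-f\|\lesssim\hbar^2$ for some $f$ which is supported in a fixed ball and satisfies $|f|\lesssim w^{1/2}\hbar^{-n\epsilon}$.
\item[(ii)] The $L^2$ norm of $\widehat\psi(X)g$ outside the $\hbar^{-\epsilon}w$-neighbourhood $\mathcal T$ of the curve $x(\cdot)$ is $O(\hbar^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the linearised flow.} Let $F_t$ be the linearised flow along $\gamma$, and let $E^u(t)$, $E^s(t)$ be its unstable and stable spaces. Put $\Lambda_0=\{0\}\times\R^n$ and $\Lambda_t=F_t\Lambda_0$. Since $\xi(0)=0$,
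\[
\dot\gamma(0)\in\Lambda_0\subset\ker d\mathsf p=\R\dot\gamma(0)\oplus E^u(0)\oplus E^s(0).
\]
The time reversal $(x,\xi)\mapsto(x,-\xi)$ exchanges $E^u(0)$ and $E^s(0)$, and it acts as $-1$ on $\Lambda_0$. Hence $\Lambda_0\cap E^s(0)=\{0\}$. So $\Lambda_t$ is a graph over $\R\dot\gamma(t)\oplus E^u(t)$, whose slope tends to zero exponentially.

The Hamiltonian is strictly convex in $\xi$. Therefore the periodic family of Lagrangian spaces $\R\dot\gamma(t)\oplus E^u(t)$ fails to be transversal to $\{0\}\times\R^n$ only at isolated times. We can thus choose a fixed small $c>0$ and a time $T$ with
\begin{equation}\label{T}
e^{\nu T}\sim\hbar^{2\epsilon}/w,
\end{equation}
such that on $I=[T,T+c]$ the space $\Lambda_t$ is the graph $\xi=S(t)x$ of a uniformly bounded symmetric matrix. Since $\dot\gamma(t)\in\Lambda_t$, we have $|\dot x(t)|\sim1$ on $I$. We take $\psi$ supported in $[0,c]$.

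Choose a smooth path of symplectic matrices $A(t)$, $0\le t\le T+c$, with $A$ and $\dot A$ uniformly bounded and $A(t)(\R^n\times\{0\})=\Lambda_t$. We require that $A(0)(y,\eta)=(-O\eta,Oy)$ for an orthogonal matrix $O$, and that $A(t)(y,\eta)=(y,\eta+S(t)y)$ on $I$. To get such a path, lift the curve $\Lambda_t$ to the unitary group. Then correct the lift on $[T-1,T+c]$ by a path in the stabiliser of $\R^n\times\{0\}$. The matrix $O$ takes care of the orientation.

The matrices $A(t)^{-1}F_tF_s^{-1}A(s)$ preserve $\R^n\times\{0\}$. Denote their restrictions to this space by $Y(t,s)$. From the description of $\Lambda_t$ we get, for $0\le s\le t\le T+c$,
\begin{equation}\label{Y}
\|Y(s,t)\|\lesssim1,\qquad \|Y(t,s)\|\lesssim T^ne^{\nu(t-s)},\qquad \det Y(t,s)\sim e^{(n-1)\nu(t-s)}.
\end{equation}

\emph{Step 2: a moving frame.} Let $\mathcal U(t)$ be the metaplectic operator of $A(t)$, followed by the phase space translation by $\gamma(t)$ and by a suitable scalar phase. These unitary operators conjugate Weyl quantisations exactly \cite{Fo}. Thus
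\[
\mathcal U(t)^{-1}(\hbar D_t+P)\,\mathcal U(t)=\hbar D_t+\mathcal H(t)^{\mathrm w},
\]
where $\mathcal H(t,y,\eta)$ is a real polynomial in $(y,\eta)$ with bounded coefficients and with no constant or linear terms. Its quadratic part generates the flow $A(t)^{-1}F_tA(0)$. This flow preserves $\{\eta=0\}$, so the quadratic part has the form
\[
\langle B(t)y,\eta\rangle+\langle C(t)\eta,\eta\rangle,\qquad\text{where }\partial_tY(t,s)=B(t)Y(t,s).
\]
Up to a unimodular constant, $g=\mathcal U(0)[w^{-n/2}a(\cdot/w)]$. For $t\in I$ we have $|\mathcal U(t)v|(x)=|v(x-x(t))|$.

\emph{Step 3: the phase.} Fix an integer $N\ge4/\epsilon$. Below, the exponent in $T^C$ may depend on $N$ and on the number of derivatives taken. We seek $\phi=\sum_{j=3}^N\phi_j(t,y)$, with $\phi_j$ homogeneous of degree $j$ in $y$ and $\phi(0,\cdot)=0$, such that
\[
r:=\partial_t\phi+\mathcal H(t,y,\nabla\phi)=O(T^C|y|^{N+1})\qquad\text{for }|y|\le1 .
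\]
In degree $j$ this reads $\partial_t\phi_j+By\cdot\nabla\phi_j=f_j$, where $f_j$ is determined by $\phi_3,\dots,\phi_{j-1}$. The solution is $\phi_j(t,y)=\int_0^tf_j(s,Y(s,t)y)\,ds$. By \eqref{Y} and induction, all coefficients of $\phi$ are $O(T^C)$.

Put $b=\partial_\eta\mathcal H(t,y,\nabla\phi)=By+O(T^C|y|^2)$. Let $\Psi_{s,t}$ be the flow of $b$ from time $t$ to time $s$. We use \eqref{Y}, variation of constants and Gronwall's inequality, noting that $T^C\hbar^\epsilon\to0$. For $s\le t$ and $|y|\lesssim\hbar^\epsilon$ they give
\begin{equation}\label{Psi}
|\Psi_{s,t}y|\lesssim|y|,\quad D\Psi_{s,t}=Y(s,t)+O(T^C\hbar^\epsilon),\quad |D^\alpha\Psi_{s,t}|\lesssim T^C .
\end{equation}
Also $\det D\Psi_{s,t}\sim\det Y(s,t)$, because $\operatorname{div}b=\operatorname{tr}B+O(T^C\hbar^\epsilon)$ along these trajectories. In the forward direction, the same argument and \eqref{T} give
\begin{equation}\label{forward}
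|\Psi_{t,0}y|\lesssim T^ne^{\nu t}w\le\hbar^\epsilon\qquad\text{for }|y|\le w .
\end{equation}

\emph{Step 4: the amplitude.} With $\mathcal L=\partial_t+b\cdot\nabla+\frac12\operatorname{div}b$, we have
\[
e^{-i\phi/\hbar}(\hbar D_t+\mathcal H^{\mathrm w})e^{i\phi/\hbar}=r-i\hbar\mathcal L+\sum_{j\geq2}\hbar^jL_j .
\]
The sum is finite. Each $L_j$ is a differential operator in $y$ of order at most $j$, with polynomial coefficients of size $O(T^C)$. Solve
\begin{gather*}
\mathcal La_0=0,\qquad a_0(0)=w^{-n/2}a(\cdot/w),\\
\mathcal La_k=-i\sum_{j=2}^{k+1}L_ja_{k+1-j},\qquad a_k(0)=0\qquad(1\le k<N).
\end{gather*}
All the $a_k(t)$ are supported in $\Psi_{t,0}B(0,w)$, a set of measure $\sim w^ne^{(n-1)\nu t}$. Put $J(t)=w^{-n/2}e^{-(n-1)\nu t/2}$. Integrating along the flow and using \eqref{Psi}, we find by induction that
\[
|a_0|\lesssim J(t),\qquad |\partial_y^\alpha a_k|\lesssim T^Cw^{-2k-|\alpha|}J(t).
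\]
Let $v=e^{i\phi/\hbar}\sum_{k<N}\hbar^ka_k$. Since $\hbar/w^2\le\hbar^{2\epsilon}$, we have $|v|\lesssim J(t)$ and $\|(\hbar D_t+\mathcal H^{\mathrm w})v\|\lesssim T^C\hbar^{\epsilon N}$. Duhamel's formula gives
\begin{equation}\label{approx}
\|e^{-itP/\hbar}g-\mathcal U(t)v(t)\|\lesssim\hbar^2\qquad\text{for }0\le t\le T+c .
\end{equation}

\emph{Step 5: integration in time.} We have $e^{-iTX}\widehat\psi(X)=\int\psi(t-T)e^{-itX}dt$. By \eqref{approx}, in (i) we may take
\[
f=\int\psi(t-T)e^{itE/\hbar}\,\mathcal U(t)v(t)\,dt .
\]
On $I$ the integrand is $O(w^{-1/2}\hbar^{-(n-1)\epsilon})$, by \eqref{T}. It remains to show that, for fixed $x$, it vanishes outside a set of times of measure $O(w)$.

By \eqref{forward}, it vanishes unless $|x-x(t)|\le\hbar^\epsilon$. Since $|\dot x|\sim1$ and $c$ is small, such times lie in an interval on which $|x-x(t)|\lesssim\hbar^\epsilon$. On this interval let $z(t)=\Psi_{0,t}(x-x(t))$. The integrand vanishes unless $|z(t)|\le w$. By \eqref{Psi},
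\[
\dot z=-D\Psi_{0,t}\,(b+\dot x(t))=-Y(0,t)\dot x(t)+o(1).
\]
On $I$ we have $A(t)(\dot x(t),0)=\dot\gamma(t)=F_t\dot\gamma(0)$. Therefore $Y(0,t)\dot x(t)$ is the constant nonzero vector $\zeta$ given by $A(0)(\zeta,0)=\dot\gamma(0)$. So $\dot z=-\zeta+o(1)$, which proves (i).

For (ii), note that $\mathcal U(t)^{-1}(x-x(t))\,\mathcal U(t)$ is linear in $(y,\hbar D_y)$, with bounded coefficients. For $0\le t\le c$, on the support of $v$, each of $|y|$, $|\nabla\phi|$ and $\hbar/w$ is $O(T^Cw)$. Hence
\[
\|(x-x(t))^\alpha\,\mathcal U(t)v(t)\|\lesssim T^Cw^{|\alpha|}\qquad\text{for every }\alpha .
\]
Together with \eqref{approx}, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{brake}]
Assume \eqref{BR} for some $2<p\le\infty$. We have $\|(P-1)g\|\lesssim w^2+\hbar/w\lesssim\hbar/w$. So half of the spectral mass of $g$ lies in $O(1/w)$ intervals of length $\hbar$ near $1$. Since $\widehat\psi(0)=1$, we can choose $E=1+o(1)$ such that
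\[
\|\widehat\psi(X)g\|^2\gtrsim w,\qquad \big\||\widehat\psi|^2(X)g\big\|^2\gtrsim w .
\]
Let $G_1(s)=e^{-iTs}|\widehat\psi(s)|^2$ and $G_2(s)=e^{-iTs}\widehat\psi(s)$. By Lemma \ref{subord}, duality and \eqref{P},
\begin{equation}\label{Gk}
\|G_k(X)\|_{p'\to p'}\lesssim T^C\hbar^{-\delta},\qquad k=1,2 .
\end{equation}
By Lemma \ref{WKB}(i), both $\|f\|_p$ and $\|\widehat\psi(X)g\|$ are $O(w^{1/2}\hbar^{-n\epsilon})$.

First take $w=\hbar^{1/3}$. Then $|\langle G_2(X)g,f\rangle|\gtrsim w$ and $\|g\|_{p'}\lesssim(\hbar/w)^{n\kappa}$. Hence
\[
\|G_2(X)\|_{p'\to p'}\gtrsim\hbar^{1/6-2n\kappa/3+n\epsilon}=\hbar^{-\sigma_2+n\epsilon}.
\]

Next take $w=\hbar^{1/2-\epsilon}$ and $g_1=\one_{\mathcal T}\widehat\psi(X)g$. By both parts of Lemma \ref{WKB}, $|\langle G_1(X)g_1,f\rangle|\gtrsim w$. H\"older's inequality gives $\|g_1\|_{p'}\lesssim|\mathcal T|^\kappa w^{1/2}\hbar^{-n\epsilon}$, and $|\mathcal T|\lesssim\hbar^{(n-1)(1/2-2\epsilon)}$. Hence
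\[
\|G_1(X)\|_{p'\to p'}\gtrsim\hbar^{-\sigma_1+3n\epsilon}.
\]
Comparing with \eqref{Gk} and letting $\epsilon\to0$, we get $\delta\ge\max\{\sigma_1,\sigma_2\}$. Duality and \eqref{euclid} complete the proof.
\end{proof}

\subsection{Examples}

The instability intervals in the next proposition go back to Yoshida \cite{Yo}. We include a short proof.

\begin{proposition}\label{examples}
Let $\omega$ be a critical point of $V$ on the unit sphere. Suppose that the Hessian of $V$ at $\omega$, restricted to $\omega^\perp$, is $2m\vartheta V(\omega)$ times the identity. If $\vartheta<0$ or $1<\vartheta<2m-1$, then the orbit on the line $\R\omega$ is an evenly hyperbolic brake orbit.

In particular, such an orbit exists for
\begin{equation}\label{quartic}
V=\sum_{i}x_i^4+c\sum_{i<j}x_i^2x_j^2
\end{equation}
if $-2/(n-1)<c<6$ and $c\ne0,2$. When $n=2$ it also exists for $c>6$.
\end{proposition}

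\begin{proof}
Write $x(t)=r(t)\omega$ with $r(0)>0=\dot r(0)$. Let $t_1$ be the first positive zero of $r$, and put $q=4mV(\omega)r^{2m-2}$. The linearised equation in $\omega^\perp$ consists of $n-1$ copies of
\[
\ddot y+\vartheta q(t)y=0 .
\]
This equation is solved by $r$ when $\vartheta=1$, and by $\dot r$ when $\vartheta=2m-1$. Let $y_1,y_2$ be the solutions with initial data $(1,0)$ and $(0,1)$. Since $q$ is even about $0$ and about $t_1$, the monodromy over its period $2t_1$ has trace $4y_1(t_1)\dot y_2(t_1)-2$.

If $\vartheta<0$, both $y_1(t_1)$ and $\dot y_2(t_1)$ exceed $1$, so the trace exceeds $2$. Now let $1<\vartheta<2m-1$. We have $\dot r<0$ on $(0,t_1]$ and $\ddot r(t_1)=0$. Sturm comparison with $\dot r$ gives $y_2>0$ on $(0,t_1]$ and $\dot y_2(t_1)>0$. Comparison with $r$ shows that $y_1$ vanishes in $(0,t_1)$. It has no second zero in $(0,t_1]$, because the zeros of $y_1$ and $y_2$ interlace. So $y_1(t_1)<0$, and the trace is less than $-2$. In both cases the orbit is evenly hyperbolic.

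The potential \eqref{quartic} is positive for $c>-2/(n-1)$. For $\omega=e_1$ one finds $\vartheta=c/2$, which covers $c<0$ and $2<c<6$. For $\omega=n^{-1/2}(1,\dots,1)$ one finds
\[
\vartheta=\frac{6+(n-3)c}{2+(n-1)c}.
\]
This lies in $(1,3)$ if $0<c<2$, and it is negative if $n=2$ and $c>6$.
\end{proof}

\section{Sufficient condition}

We now prove that the conditions of Section \ref{sec:nec} are the strongest that can occur.

\begin{theorem}\label{suff}
Let $L=-\Delta+V+W$ with $W$ real and bounded. If $1\le p\le\infty$ and $\delta>\sigma(p)$, then $\sup_{R\ge1}\|S_R^\delta(L)\|_{p\to p}<\infty$.
\end{theorem}

The usual argument combines an $L^2\to L^p$ bound with the finite speed of propagation, as in \cite{COSY}. When $\kappa<1/n$ it loses too much. Instead we use the fact that waves slow down near the turning surface, and apply Lemma \ref{KT} on balls whose size reflects the local speed. This gives a bound for the resolvent, from which the theorem follows.

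\subsection{Estimates for the resolvent}

Let $P$ be as in \eqref{P}. Let $z=E\pm i\tau$ with $1/2\le E\le2$ and $0<\tau\le1$. Put $u=(P-z)^{-1}f$, where $f\in L^2$. All constants are independent of $\hbar$ and $z$. We begin with a variant of the Combes--Thomas estimate.

\begin{lemma}\label{CT}
Let $x_0\in\R^n$ and $v\ge\tau^{1/2}$. Put $\rho=\hbar v/\tau$ and $\varphi=(1+|x-x_0|^2/\rho^2)^{1/4}$. Suppose that $(E-V)_++\hbar\lesssim v^2\varphi^2$. If $c>0$ is small enough, then $w=e^{-c\varphi}$ satisfies $\|wu\|\lesssim\tau^{-1}\|wf\|$.
\end{lemma}

\begin{proof}
We have $|\nabla\varphi|\le\rho^{-1}\varphi^{-1}$ and $\hbar/\rho=\tau/v\le v$. Multiply the equation $(P-z)u=f$ by $w^2\varphi^{-2}\bar u$, integrate and take real parts. This gives
\[
\|w\varphi^{-1}\hbar\nabla u\|\lesssim v\|wu\|+v^{-1}\|wf\|.
\]
Multiplying by $w^2\bar u$ and taking imaginary parts gives
\[
\tau\|wu\|\le\|wf\|+2c\,\frac{\hbar}{\rho}\,\|w\varphi^{-1}\hbar\nabla u\|\le\|wf\|+Cc\big(\tau\|wu\|+\|wf\|\big).
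\]
The lemma follows when $Cc\le1/2$.
\end{proof}

\begin{proposition}\label{res}
For $1\le p\le\infty$ and $\epsilon>0$ we have $\|(P-z)^{-1}\|_{p\to p}\lesssim\tau^{-1-\sigma(p)-\epsilon}$.
\end{proposition}

\begin{proof}
By duality and interpolation, it suffices to treat $p\ge2$ with $\kappa<1/n$, and $p=\infty$. Let $\Omega=\{V\le3+\|W\|_\infty\}$. Kato's inequality gives
\begin{equation}\label{kato}
(1-\hbar^2\Delta)|u|\le|f|+C\one_\Omega|u| .
\end{equation}
Hence $\|u\|_p\lesssim\|f\|_p+\|u\|_{L^p(\Omega)}$. By Euler's identity, $|V-E|+|\nabla V|\gtrsim1$ on $\Omega$.

\emph{Case 1: $\kappa<1/n$ and $\tau\le\hbar$.} For a suitable constant $C$ we have $1+|x|^2\le C(P+C)$ as quadratic forms. Also $\|(P-z)^{-1}(P+C)^{1/2}\|\lesssim\tau^{-1}$. Therefore
\[
\|u\|\lesssim\tau^{-1}\|(1+|x|)^{-1}f\|\lesssim\tau^{-1}\|f\|_p,
\]
where H\"older's inequality applies because $n\kappa<1$. Apply Lemma \ref{KT} with $U=V-E$ on finitely many balls covering $\Omega$. It gives $\|u\|_{L^p(\Omega)}\lesssim\hbar^{-\sigma(p)-\epsilon}\tau^{-1}\|f\|_p$, which suffices.

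\emph{Case 2: $\kappa<1/n$ and $\tau>\hbar$.} Put $T=\hbar/\tau$. For $x_0\in\Omega$ define
\[
v^2=|E-V(x_0)|+\tau+T^2,\qquad \rho=Tv .
\]
Then $v\lesssim1$ and $\rho\le v^2$. Since $(E-V)_+$ is Lipschitz, $(E-V)_++\hbar\lesssim v^2+\rho\varphi^2\lesssim v^2\varphi^2$. So Lemma \ref{CT} applies.

In the variable $y=(x-x_0)/\rho$, the equation for $u$ becomes
\[
(-\hbar_1^2\Delta_y+U)u=v^{-2}\big(f+(\pm i\tau-\hbar W_\hbar)u\big),
\]
where $\hbar_1=\tau/v^2$ and $U(y)=v^{-2}(V(x_0+\rho y)-E)$. Here $\tau\lesssim\hbar_1\le1$, and $U$ is bounded in $C^\infty(\overline{B(0,1)})$.

If $v^2>3\tau$, then either $|U(0)|\ge1/3$ or $T^2\ge v^2/3$. In both cases $|U(0)|+|\nabla U(0)|\gtrsim1$, so Lemma \ref{KT} applies. If $v^2\le3\tau$, then $\hbar_1\sim1$, and the conclusion of that lemma follows from elliptic regularity and Sobolev's inequality. Scaling back, and then using Lemma \ref{CT} and H\"older's inequality, we get
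\begin{align*}
\|u\|_{L^p(B(x_0,r\rho))}&\lesssim\tau^{-\sigma(p)-\epsilon}\rho^{-n\kappa}\big(\|wu\|+\tau^{-1}\|wf\|\big)\\
&\lesssim\tau^{-1-\sigma(p)-\epsilon}\|w^{1/2}f\|_p .
\end{align*}
Divide $\Omega$ into $O(\log(2/\tau))$ sets according to the dyadic size of $v$. Cover each set by such balls with bounded overlap. Within one set the radii are comparable, so the corresponding weights satisfy $\sum w^{p/2}\lesssim1$. Summing $p$-th powers completes this case.

\emph{Case 3: $p=\infty$.} Fix $x_0\in\R^n$ and an exponent $q\ge2$ with $1/2-1/q$ slightly less than $1/n$. Let $B=B(x_0,\hbar\tau^{-1-\epsilon})$. Write $u=u_1+u_2$, according to the splitting $f=f\one_B+f\one_{B^c}$. The previous cases give
\[
\|u_1\|_q\lesssim\tau^{-1-\sigma(q)-\epsilon}(\hbar\tau^{-1-\epsilon})^{n/q}\|f\|_\infty .
\]
Lemma \ref{CT} with $v=1$ gives
\[
\|u_2\|_{L^2(B(x_0,\hbar))}\lesssim\tau^{-1}(\hbar/\tau)^{n/2}\exp(-c\tau^{-\epsilon/2}/2)\|f\|_\infty\lesssim\hbar^{n/2}\|f\|_\infty .
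\]
By \eqref{kato} and the local bound for subsolutions \cite[Theorem 8.17]{GT},
\[
|u(x_0)|\lesssim\hbar^{-n/q}\|u_1\|_q+\hbar^{-n/2}\|u_2\|_{L^2(B(x_0,\hbar))}+\|f\|_\infty .
\]
As $1/2-1/q\to1/n$, we have $\sigma(q)+n/q\to(n-1)/2=\sigma(\infty)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
By \eqref{P} it is enough to bound $(1-P)_+^\delta$. On $[-\|W\|_\infty,\infty)$ write
\[
(1-s)_+^\delta=F_0(s)+\sum_{j\ge2}2^{-j\delta}F(2^j(1-s)),
\]
where $F_0\in C_c^\infty(\R)$ and $F\in C_c^\infty(\R)$ is supported in $[1/2,2]$. The heat kernel of $P+\|W\|_\infty$ is dominated by that of $-\hbar^2\Delta$. Hence $F_0(P)$ is uniformly bounded on $L^p$, by \cite{DOS}.

Apply the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS} with a fixed almost analytic extension of $F$. Together with Proposition \ref{res}, it gives
\[
\|F(2^j(1-P))\|_{p\to p}\lesssim2^{j(\sigma(p)+\epsilon)}.
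\]
The series converges when $\epsilon<\delta-\sigma(p)$.
\end{proof}

\subsection{Conclusion}

Theorems \ref{generic}, \ref{brake} and \ref{suff}, together with Proposition \ref{examples}, give our main result.

\begin{theorem}\label{main}
Let $n\ge2$. For every $1\le p\le\infty$,
\[
\delta(L,p)=\max\left\{\frac{n-1}{2}\Big|\frac12-\frac1p\Big|,\quad \frac{2n}{3}\Big|\frac12-\frac1p\Big|-\frac16,\quad n\Big|\frac12-\frac1p\Big|-\frac12\right\}
\]
in each of the following cases.
\begin{itemize}
\item[(i)] $L=-\Delta+|x|^2+W$, with $W$ in a residual subset of $C_0(\R^n)$ that does not depend on $p$.
\item[(ii)] $L=-\Delta+V$, where $V$ has an evenly hyperbolic brake orbit. In particular, this holds for the quartic potentials listed in Proposition \ref{examples}.
\end{itemize}
For every $V$ and every bounded real $W$, the same expression is an upper bound for $\delta(-\Delta+V+W,p)$.
\end{theorem}

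\begin{remark}
For the operators in (i) and (ii), every $p\ne2$ requires a positive order of summability. The Euclidean index fails whenever $0<\kappa<1/n$. In the plane this means that it fails for all $1<p<\infty$ other than $2$.
\end{remark}

\begin{remark}
We do not determine the index of the unperturbed operator $H$, nor the behaviour of the means at the critical order. Part (i) shows that any improvement of Theorem \ref{suff} for $H$ must use a property which arbitrarily small perturbations in $C_0(\R^n)$ destroy.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AN} N. Anantharaman and S. Nonnenmacher, Half-delocalization of eigenfunctions for the Laplacian on an Anosov manifold, Ann. Inst. Fourier 57 (2007).
\bibitem{AW} R. Askey and S. Wainger, Mean convergence of expansions in Laguerre and Hermite series, Amer. J. Math. 87 (1965).
\bibitem{Bo} J. Bourgain, Growth of Sobolev norms in linear Schr\"odinger equations with quasi-periodic potential, Comm. Math. Phys. 204 (1999).
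\bibitem{CS} L. Carleson and P. Sj\"olin, Oscillatory integrals and a multiplier problem for the disc, Studia Math. 44 (1972).
\bibitem{COSY} P. Chen, E. M. Ouhabaz, A. Sikora and L. Yan, Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner-Riesz means, J. Anal. Math. 129 (2016).
\bibitem{De} J.-M. Delort, Growth of Sobolev norms for solutions of time dependent Schr\"odinger operators with harmonic oscillator potential, Comm. Partial Differential Equations 39 (2014).
\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.
\bibitem{DOS} X. T. Duong, E. M. Ouhabaz and A. Sikora, Plancherel-type estimates and sharp spectral multipliers, J. Funct. Anal. 196 (2002).
\bibitem{Fo} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 1983.
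\bibitem{HS} D. He and A. Sikora, Resolvent growth, Bochner--Riesz summability, and the Fefferman obstruction, arXiv:2612.14230.
\bibitem{He} C. S. Herz, On the mean inversion of Fourier and Hankel transforms, Proc. Nat. Acad. Sci. U.S.A. 40 (1954).
\bibitem{Ka} G. E. Karadzhov, Riesz summability of multiple Hermite series in $L^p$ spaces, C. R. Acad. Bulgare Sci. 47 (1994).
\bibitem{KST} C. E. Kenig, R. J. Stanton and P. A. Tomas, Divergence of eigenfunction expansions, J. Funct. Anal. 46 (1982).
\bibitem{KT} H. Koch and D. Tataru, $L^p$ eigenfunction bounds for the Hermite operator, Duke Math. J. 128 (2005).
\bibitem{KTZ} H. Koch, D. Tataru and M. Zworski, Semiclassical $L^p$ estimates, Ann. Henri Poincar\'e 8 (2007).
\bibitem{LR} S. Lee and J. Ryu, Bochner-Riesz means for the Hermite and special Hermite expansions, Adv. Math. 400 (2022).
\bibitem{Ma} C. Markett, Mean Ces\`aro summability of Laguerre expansions and norm estimates with shifted parameter, Anal. Math. 8 (1982).
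\bibitem{MW} B. Muckenhoupt and D. W. Webb, Two-weight norm inequalities for Ces\`aro means of Laguerre expansions, Trans. Amer. Math. Soc. 353 (2001).
\bibitem{OAI} OpenAI, Bochner--Riesz multipliers in three dimensions, preprint, 2026.
\bibitem{SVT} R. Schubert, R. O. Vallejos and F. Toscano, How do wave packets spread? Time evolution on Ehrenfest time scales, J. Phys. A 45 (2012).
\bibitem{SST} H. Sharma, A. Sikora and S. Thangavelu, Bochner-Riesz means for Laguerre expansions, arXiv:2611.01221.
\bibitem{So87} C. D. Sogge, On the convergence of Riesz means on compact manifolds, Ann. of Math. 126 (1987).
\bibitem{So88} C. D. Sogge, Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds, J. Funct. Anal. 77 (1988).
\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.
\bibitem{Th89} S. Thangavelu, Summability of Hermite expansions I, Trans. Amer. Math. Soc. 314 (1989).
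\bibitem{ThBook} S. Thangavelu, \emph{Lectures on Hermite and Laguerre expansions}, Princeton University Press, 1993.
\bibitem{Yo} H. Yoshida, A criterion for the non-existence of an additional integral in Hamiltonian systems with a homogeneous potential, Physica D 29 (1987).
\end{thebibliography}

\end{document}
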